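\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\bc}{bc}
\newcommand{\cconv}{\overline{\operatorname{conv}}}
\newcommand{\Lip}{\mathrm{Lip}_0}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Slices and ball-coverings of dual Banach spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

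\begin{abstract}
J.~Langemets, E.~M\~ottus, and N.~Saealle proved that the dual of a separable Banach space $X$ has ball-covering index one exactly when $B_X$ is slicely countably determined. We derive both implications from one formula, which writes $\|f\|-\|f-g\|$ as a penalized infimum of $g$ over $B_X$. The same formula yields their theorem on the uniform ball-covering property of spaces of operators, without tensor products. We also give a direct proof of their theorem on Lipschitz spaces. It shows that $\Lip(\mathbb T)$ has the strong ball-covering property, which answers one of their questions.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{ball-covering property} (BCP) of a Banach space $Z$, due to L.~Cheng \cite{Cheng}, asks for a covering
\[
S_Z\subset\bigcup_{n=1}^\infty B(f_n,r_n)
\]
by open balls that miss the origin. Z.~Luo and B.~Zheng \cite{LZ} studied its \emph{strong} version (SBCP), in which the radii are bounded, and its \emph{uniform} version (UBCP), in which the balls also keep a fixed distance from the origin. The \emph{ball-covering index} $\bc(Z)$ of A.~J.~Guirao, A.~Lissitsin, and V.~Montesinos \cite{GLM} records how large this distance can be when the radii are unrestricted. Its greatest possible value is $1$.

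It was shown in \cite{GLM} that $\bc(X^*)=1$ whenever $X$ is separable and the strongly exposed points of $B_X$ have dense convex hull in $B_X$. J.~Langemets, E.~M\~ottus, and N.~Saealle \cite{LMS} then found a necessary and sufficient condition. It involves the \emph{slicely countably determined} (SCD) sets of A.~Avil\'es, V.~Kadets, M.~Mart\'in, J.~Mer\'i, and V.~Shepelska \cite{AKMMS}. Our purpose is to give a simpler proof of this characterization (see Theorem~\ref{thm:A}).

\begin{thmA}[{\cite[Theorem~3.1]{LMS}}]
For a separable Banach space $X$, the equality $\bc(X^*)=1$ holds exactly when $B_X$ is an SCD set.
\end{thmA}

The proof rests on the identity
\begin{equation}\label{eq:identity}
\|f\|-\|f-g\|=\inf_{x\in B_X}\Bigl[g(x)+\bigl(\|f\|-f(x)\bigr)\Bigr]
\qquad(f,g\in X^*),
\end{equation}
which is the definition of $\|f-g\|$ rearranged. The left side tells how far from the origin a ball with center $f$ can stay while containing $g$. The right side minimizes $g$ with a penalty whose sublevel sets are the slices defined by $f$. Comparing this with the minimum of $g$ over a slice gives two inequalities (see Lemma~\ref{lem:key}), one for each implication of Theorem~A.

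The only earlier proof that we know is the one in \cite{LMS}, and we keep its underlying correspondence: multiples of slicing functionals serve as centers, and centers serve as slicing functionals. In \cite{LMS} the two directions are separate arguments. The first chooses new centers for each distance $\alpha$, supposes that some functional is uncovered, and builds a sequence of almost norming points to reach a contradiction. The second uses a triply indexed family of slices with rational levels. Identity \eqref{eq:identity} replaces both constructions, and it produces one sequence of centers that serves for every $\alpha$.

The ingredients are classical. The quantity $\|f\|-\|f-g\|$ is already used in \cite{GLM}, and trading a constraint for a large penalty is a standard device in optimization (see, e.g., \cite{Clarke}). Related descriptions of the BCP use subdifferentials \cite{CCS}, norm derivatives \cite{Sain}, or Birkhoff--James orthogonality \cite{MPSS}. We use none of these results. The only outside tool in the proof of Theorem~A is the Hahn--Banach theorem.

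We also prove the other three principal results of \cite{LMS}. The first of them concerns the UBCP (see Theorem~\ref{thm:B}).

\begin{thmB}
The dual of a separable Banach space $X$ has the UBCP if $B_X=\cconv(U)$ for a uniformly strongly exposed set $U$, and also if $X$ has a $K$-unconditional basis with $K<2$.
\end{thmB}

The first case is immediate from Lemma~\ref{lem:key}. For the second we repeat the short argument of \cite{LMS}. The next result is about operators (see Theorem~\ref{thm:C}).

\begin{thmC}
Suppose that $X$ and $Y$ are separable and that each of $B_X$, $B_Y$ is the closed convex hull of a uniformly strongly exposed set. Then $\mathcal L(X,Y^*)\cong\mathcal L(Y,X^*)$ has the UBCP and ball-covering index $1$.
\end{thmC}

The proof in \cite{LMS} first shows that uniform strong exposure passes to projective tensor products. We avoid this step by writing \eqref{eq:identity} on $B_X\times B_Y$. Our centers have rank one, like those that A.~Mishra, K.~Paul, D.~Sain, and S.~Sohel \cite{MPSS} use for the ordinary BCP. For the special case $\mathcal L(L_p[0,1])$, R.~Liu and J.~Shen \cite{LS} have another proof, based on finite-rank projections.

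The last result is about Lipschitz spaces (see Theorem~\ref{thm:D}).

\begin{thmD}
For every separable uniformly Gromov concave metric space $M$, the space $\Lip(M)$ has the UBCP and ball-covering index $1$.
\end{thmD}

In \cite{LMS} this is deduced from a description of uniformly strongly exposed molecules in Lipschitz-free spaces \cite{CCGMR}. We write down the centers instead. The same centers show that $\Lip(\mathbb T)$ has the SBCP (see Proposition~\ref{prop:circle}), which answers \cite[Question~5.5]{LMS}.

Section~\ref{sec:prelim} recalls the definitions and restates two of them as formulas. Section~\ref{sec:main} proves Theorems~A and~B. The proof of Theorem~A is complete at the end of Subsection~\ref{sub:A}. Sections~\ref{sec:op} and~\ref{sec:lip} treat operators and Lipschitz functions, respectively.

\section{Notation and preliminary results}\label{sec:prelim}

Banach spaces are real and nonzero. The symbols $B_X$, $S_X$, and $B(x,r)$ stand for the closed unit ball, the unit sphere, and an open ball, and $\cconv$ for the closed convex hull.

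\subsection{Slices and SCD sets}

The \emph{slices} of $B_X$ are the sets
\[
S(f,\delta):=\{x\in B_X\colon \|f\|-f(x)<\delta\}\qquad(f\in X^*,\ \delta>0).
\]
Since $S(f,\delta)=S(2f/\delta,2)$, \emph{every slice can be written in the form $S(f,2)$}.

\begin{definition}[\cite{AKMMS}]
A sequence $(S_n)$ of slices of $B_X$ is \emph{determining} if $\cconv\{b_n\colon n\in\mathbb N\}=B_X$ for every choice of points $b_n\in S_n$. If such a sequence exists, $B_X$ is an \emph{SCD set}.
\end{definition}

The following lemma rewords the criterion from \cite{AKMMS} that every slice should contain some $S_n$.

\begin{lemma}\label{lem:scd}
A sequence $(S_n)$ of slices is determining if and only if $\sup_n\inf g(S_n)=1$ for all $g\in S_{X^*}$.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, $\cconv\{b_n\}=B_X$ means that $\sup_n g(b_n)=1$ for all $g\in S_{X^*}$. The infimum of $\sup_n g(b_n)$ over all choices $b_n\in S_n$ is $\sup_n\inf g(S_n)$.
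\end{proof}

\begin{definition}[\cite{Lind}]\label{def:use}
A set $U\subset S_X$ is \emph{uniformly strongly exposed} if one can assign to each $u\in U$ a functional $f_u\in S_{X^*}$ with $f_u(u)=1$ in such a way that, for every $\varepsilon>0$, some $\delta>0$ satisfies $S(f_u,\delta)\subset B(u,\varepsilon)$ for all $u\in U$.
\end{definition}

\subsection{Ball-covering properties}

\begin{definition}[\cite{GLM,LZ}]
Let $\alpha\in[-1,1)$. A Banach space $Z$ has the \emph{$\alpha$-BCP} if $S_Z$ is covered by countably many balls $B(f_n,r_n)$ with $r_n\leq\|f_n\|-\alpha$. Such a covering with $\sup_n r_n<\infty$ gives the \emph{SBCP} if $\alpha=0$ and the \emph{UBCP} if $\alpha>0$. The index $\bc(Z)$ is the supremum of all $\alpha$ for which $Z$ has the $\alpha$-BCP, and is $-1$ if there are none.
\end{definition}

For a nonempty set $F\subset Z$ and $g\in S_Z$, put
\[
\Gamma_F(g):=\sup_{f\in F}\bigl(\|f\|-\|f-g\|\bigr).
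\]
The triangle inequality gives $\Gamma_F\leq1$.

\begin{lemma}[cf.\ \cite{GLM}]\label{lem:bcp}
Let $Z$ be a Banach space.
\begin{enumerate}
\item[(a)] $Z$ has the $\alpha$-BCP if and only if $\Gamma_F>\alpha$ on $S_Z$ for some countable $F$. If this $F$ is bounded, then $Z$ has the SBCP when $\alpha=0$ and the UBCP when $\alpha>0$.
\item[(b)] $\bc(Z)=1$ if and only if $\Gamma_F=1$ on $S_Z$ for some countable $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The largest admissible ball with center $f$ is $B(f,\|f\|-\alpha)$, and it contains $g$ exactly when $\|f\|-\|f-g\|>\alpha$. This proves (a). Part (b) follows; for necessity, take the union of the sets $F$ given by (a) for a sequence $\alpha_k\to1$.
\end{proof}

\section{Main results}\label{sec:main}

We first prove the characterization of $\bc(X^*)=1$. We then observe that slices of a common depth $\delta$ give bounded centers, and hence the UBCP.

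\subsection{BCP in dual spaces}\label{sub:A}

\begin{theorem}\label{thm:A}
The unit ball of a Banach space $X$ is an SCD set exactly when $\bc(X^*)=1$.
\end{theorem}

Separability plays no role in the argument, so we have not assumed it.

\begin{lemma}\label{lem:key}
For $f\in X^*$, $g\in S_{X^*}$, and $\delta>0$,
\begin{equation}\label{eq:key}
\inf g\bigl(S(f,2)\bigr)\ \leq\ \|f\|-\|f-g\|\ \leq\ \inf g\bigl(S(f,\delta)\bigr)+\delta.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:identity}, the middle term is the infimum of $g+p$ over $B_X$, where $p:=\|f\|-f\geq0$. On $S(f,\delta)$ we have $p<\delta$, which gives the right inequality. For the left one, note that $g+p\geq g$ on $S(f,2)$, while $g+p\geq-1+2\geq\inf g(S(f,2))$ on the rest of $B_X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We use the formulations in Lemmas~\ref{lem:scd} and~\ref{lem:bcp}(b).

If the slices $S(f_n,2)$ are determining, then the left inequality in \eqref{eq:key} gives $\Gamma_F=1$ on $S_{X^*}$ for $F=\{f_n\colon n\in\mathbb N\}$.

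Conversely, if $F$ is countable and $\Gamma_F=1$ on $S_{X^*}$, then the right inequality gives
\[
\sup_{f\in F}\ \inf g\bigl(S(f,1/k)\bigr)\geq1-1/k\qquad(g\in S_{X^*},\ k\in\mathbb N).
\]
So the slices $S(f,1/k)$, where $f\in F$ and $k\in\mathbb N$, are determining.
\end{proof}

\begin{remark}
With Lemma~\ref{lem:bcp}(a) in place of (b), the same proof works at every level $\alpha\in[-1,1)$. The space $X^*$ has the $\alpha$-BCP exactly when some sequence $(S_n)$ of slices of $B_X$ satisfies $\sup_n\inf g(S_n)>\alpha$ for all $g\in S_{X^*}$.
\end{remark}

\subsection{UBCP in dual spaces}

Recall that a basis is \emph{$K$-unconditional} if multiplying the coefficients of a vector by scalars in $[-1,1]$ increases its norm by a factor of at most $K$.

\begin{theorem}[{\cite[Theorem~3.6 and Proposition~3.4]{LMS}}]\label{thm:B}
Let $X$ be separable.
\begin{enumerate}
\item[(a)] If $B_X=\cconv(U)$ with $U$ uniformly strongly exposed, then $X^*$ has the UBCP and $\bc(X^*)=1$.
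\item[(b)] If $X$ has a $K$-unconditional basis with $K<2$, then $X^*$ has the UBCP.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Passing to a dense subset, we may take $U$ countable. Fix $\varepsilon\in(0,1)$, choose $\delta$ as in Definition~\ref{def:use}, and put $F:=\{2f_u/\delta\colon u\in U\}$. Every $g\in S_{X^*}$ is at least $g(u)-\varepsilon$ on $S(f_u,\delta)=S(2f_u/\delta,2)$. Hence \eqref{eq:key} gives $\Gamma_F(g)\geq\sup g(U)-\varepsilon=1-\varepsilon$. Since $F$ is bounded and $\varepsilon$ is arbitrary, Lemma~\ref{lem:bcp}(a) gives both claims.

(b) We follow \cite{LMS}. Let $P_N$ be the basis projections, and let $F$ be a countable dense subset of $(K+1)B_{X^*}\cap\bigcup_NP_N^*X^*$. For $g\in S_{X^*}$ we have $\|2P_N^*g-g\|\leq K$, so $2P_N^*g\in\overline F$. Also $\sup_N\|P_N^*g\|\geq1$, because $P_N^*g\to g$ weak$^*$. Thus $\Gamma_F(g)\geq2-K>0$, and Lemma~\ref{lem:bcp}(a) applies.
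\end{proof}

\section{Applications to spaces of operators}\label{sec:op}

We regard a bounded operator $T\in\mathcal L(X,Y^*)$ as the bilinear form $T(x,y):=(Tx)(y)$. Its norm is its supremum over $B_X\times B_Y$, so \eqref{eq:identity} holds with this set in place of $B_X$. Exchanging the variables identifies $\mathcal L(X,Y^*)$ isometrically with $\mathcal L(Y,X^*)$.

\begin{theorem}[{\cite[Theorem~4.5]{LMS}}]\label{thm:C}
Let $X$ and $Y$ be separable, with $B_X=\cconv(U)$ and $B_Y=\cconv(V)$ for uniformly strongly exposed sets $U$ and $V$. Then $\mathcal L(X,Y^*)$ has the UBCP and $\bc(\mathcal L(X,Y^*))=1$.
\end{theorem}

\begin{proof}
We may take $U$ and $V$ countable. Let $(f_u)$ and $(h_v)$ be their exposing functionals. Fix $\varepsilon\in(0,1/2)$ and choose $\delta\in(0,1)$ that works for both sets in Definition~\ref{def:use}. Let $F$ consist of the forms $\Phi_{uv}(x,y):=\frac2\delta f_u(x)h_v(y)$, each of norm $2/\delta$. For $\|T\|=1$,
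\[
\|\Phi_{uv}\|-\|\Phi_{uv}-T\|
=\inf_{(x,y)\in B_X\times B_Y}\Bigl[T(x,y)+\tfrac2\delta\bigl(1-f_u(x)h_v(y)\bigr)\Bigr].
\]
If $f_u(x)h_v(y)\leq1-\delta$, the bracket is at least $1\geq T(u,v)$. Otherwise both factors exceed $1-\delta$, possibly after replacing $(x,y)$ by $(-x,-y)$, which leaves the bracket unchanged. Then $\|x-u\|<\varepsilon$ and $\|y-v\|<\varepsilon$, so the bracket is at least $T(x,y)\geq T(u,v)-2\varepsilon$.

By bilinearity and continuity, $\sup T(U\times V)=1$. Hence $\Gamma_F(T)\geq1-2\varepsilon$, and Lemma~\ref{lem:bcp}(a) finishes the proof.
\end{proof}

\begin{corollary}[{\cite[Corollary~4.7]{LMS}}]
For $1<p<\infty$, both $\mathcal L(\ell_p)$ and $\mathcal L(L_p[0,1])$ have the UBCP and ball-covering index $1$.
\end{corollary}

\begin{proof}
The sphere of a uniformly convex space is uniformly strongly exposed. Take for $X$ the space $\ell_p$ or $L_p[0,1]$, and take $Y=X^*$.
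\end{proof}

\section{Applications to Lipschitz spaces}\label{sec:lip}

Let $(M,d)$ be a metric space with at least two points. We identify $\Lip(M)$ with the space of real Lipschitz functions modulo constants, normed by the Lipschitz constant. For $0<c\leq1$, call a pair of distinct points $x,y\in M$ \emph{$c$-concave} if
\[
d(x,z)+d(z,y)\geq d(x,y)+2c\min\{d(x,z),d(y,z)\}\qquad(z\in M).
\]
The space $M$ is \emph{uniformly Gromov concave} \cite{CM} when all pairs are $c$-concave with a common $c$.

\subsection{UBCP in Lipschitz spaces}

It is known that such pairs define strongly exposed points in the Lipschitz-free space \cite[Theorem~5.4]{GPR}; see \cite{CCGMR} for the uniform version. The next lemma is a quantitative dual form of this fact.

\begin{lemma}\label{lem:lip}
For every $c$-concave pair $x,y$ there is $f_{xy}\in\Lip(M)$ of norm $R:=1+8/c$ such that
\[
\|f_{xy}\|-\|f_{xy}-g\|\geq\frac{g(x)-g(y)}{d(x,y)}\qquad(g\in S_{\Lip(M)}).
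\]
\end{lemma}

\begin{proof}
Dividing the metric and all functions by $d(x,y)$, we may assume that $d(x,y)=1$. Put
\[
\theta:=1-\tfrac c4,\qquad
\varphi_w(z):=\max\{\tfrac12-\theta d(z,w),0\},\qquad
\varphi:=\varphi_x-\varphi_y.
\]
Then $\varphi(x)-\varphi(y)=1$. Given $p,q\in M$, write $s:=d(p,x)+d(q,y)$. We claim that
\begin{equation}\label{eq:slack}
\varphi(p)-\varphi(q)\leq d(p,q)-\tfrac c4\min\{d(p,q),s\}.
\end{equation}
The left side is $[\varphi_x(p)-\varphi_x(q)]+[\varphi_y(q)-\varphi_y(p)]$. If $\varphi_x(p)=0$ or $\varphi_y(q)=0$, then one bracket is nonpositive and the other is at most $\theta d(p,q)$, so \eqref{eq:slack} holds.

Otherwise $d(p,x)<1/(2\theta)\leq2/3$, whence $d(p,y)\geq1-d(p,x)\geq d(p,x)/2$. Concavity at $z=p$ now gives
\[
d(p,q)\geq d(p,y)-d(q,y)\geq1-s+c\,d(p,x).
\]
Symmetrically, $d(p,q)\geq1-s+c\,d(q,y)$. Averaging, we get $d(p,q)\geq1-s+cs/2$. Therefore
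\[
\varphi(p)-\varphi(q)\leq\varphi_x(p)+\varphi_y(q)=1-s+cs/4\leq d(p,q)-cs/4,
\]
and the claim is proved.

If $h(x)=h(y)$ and $\|h\|\leq c/4$, then $h(p)-h(q)\leq\frac c4\min\{d(p,q),s\}$, so $\|\varphi+h\|\leq1$ by \eqref{eq:slack}. In particular, $\|\varphi\|=1$. Given $g\in S_{\Lip(M)}$, put $\beta:=g(x)-g(y)\in[-1,1]$. The function $h:=(\beta\varphi-g)/(R-\beta)$ satisfies both conditions, so
\[
\|R\varphi-g\|=(R-\beta)\|\varphi+h\|\leq R-\beta.
\]
Take $f_{xy}:=R\varphi$.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.7]{LMS}}]\label{thm:D}
Let $M$ be separable and uniformly Gromov concave. Then $\bc(\Lip(M))=1$, and $\Lip(M)$ has the UBCP.
\end{theorem}

\begin{proof}
Let $x\neq y$ run through a countable dense subset of $M$. By Lemma~\ref{lem:lip}, the functions $f_{xy}$ form a bounded countable set $F$ with $\Gamma_F=1$ on the unit sphere. Apply Lemma~\ref{lem:bcp}.
\end{proof}

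\subsection{SBCP in Lipschitz spaces}

Give the unit circle $\mathbb T\subset\mathbb C$ the chordal metric $|x-y|$. By \cite[Theorem~5.2]{LMS}, the space $\Lip(\mathbb T)$ has the BCP but not the UBCP. The intermediate property was left open there.

\begin{proposition}\label{prop:circle}
The space $\Lip(\mathbb T)$ has the SBCP.
\end{proposition}

\begin{proof}
We first check that every pair with $\ell:=|x-y|\geq1$ is $\frac1{32}$-concave. Let $z\in\mathbb T\setminus\{x,y\}$, let $a\leq b$ be its distances to the two points, and let $\gamma$ be the angle at $z$ in the triangle $xyz$. The law of sines gives $\sin\gamma=\ell/2\geq1/2$, so $1+\cos\gamma\geq1-\sqrt3/2>1/8$. By the law of cosines,
\[
a+b-\ell=\frac{2ab(1+\cos\gamma)}{a+b+\ell}\geq\frac{ab/4}{4b}=\frac a{16}.
\]

Fix a countable dense set $D\subset\mathbb T$. Using Lemma~\ref{lem:lip} with $c=1/32$, form the bounded set
\[
F:=\{f_{xy}\colon x,y\in D,\ |x-y|>1\}.
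\]
Let $g\in S_{\Lip(\mathbb T)}$ and choose $p,q$ with $g(p)\neq g(q)$. The midpoint $z$ of a longest arc joining $p$ to $q$ is at distance at least $\sqrt2$ from both, and $g(z)$ differs from $g(p)$ or from $g(q)$. By continuity, there are $x,y\in D$ with $|x-y|>1$ and $g(x)>g(y)$. Hence $\Gamma_F(g)>0$, and Lemma~\ref{lem:bcp}(a) gives the SBCP.
\end{proof}

\end{document}
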